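\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\bar\alpha}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks

\title{Split Conformal Prediction with Exact Conditional Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction sets whose coverage is exactly $1-\alpha$ under every covariate shift in a $d$-dimensional linear class. Gibbs, Cherian and Cand\`es obtained this guarantee by solving a linear program over the calibration data for each test point. Quantile regression needs only one inner product per test point, but its coverage is biased. We show that this trade-off can be avoided. For bounded features, we give a randomized algorithm that returns a single linear threshold and has exact finite-sample coverage under all shifts in the class, for every distribution. If the leverage of the features is $O(d)$, then $O(d\log^2(d/\delta))$ observations make the threshold finite with probability $1-\delta$, and the expected running time is polynomial in $n$ and $1/\delta$. The same threshold has training-conditional error $O(\sqrt{d\log n/n})$. Bounded features are necessary, and the dependence on leverage is optimal up to logarithms. When $d$ is a small constant fraction of $n$, a second exact procedure uses $n^{o(1)}$ inner products per test point and asymptotically loses no efficiency against full refitting.
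\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be calibration data and $(X_{n+1},Y_{n+1})$ a test point, sampled independently from a distribution about which nothing is known. Suppose a conformity score $S(x,y)$ has been fitted on separate data. Split conformal prediction computes a threshold $\hat g$ from the calibration scores and reports
\begin{equation}\label{eq:set}
\hat C(x)=\{y: S(x,y)\le \hat g(x)\}.
\end{equation}
Its threshold is constant in $x$, and after randomization it covers $Y_{n+1}$ with probability exactly $1-\alpha$. This probability averages over $X_{n+1}$, and no informative method can attain it at every $x$ \citep{Vovk2012,Barber2021}. \citet{GCC} proposed an intermediate goal. Fix features $\Phi:\mathcal X\to\R^d$, put $\F=\{\Phi(\cdot)^\top\beta:\beta\in\R^d\}$, and require
\begin{equation}\label{eq:goal}
\E\big[f(X_{n+1})\big(\one\{Y_{n+1}\in\hat C(X_{n+1})\}-(1-\alpha)\big)\big]=0\qquad\text{for all } f\in\F.
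\end{equation}
This gives exact coverage on each group whose indicator lies in $\F$, and under each covariate shift whose likelihood ratio lies in $\F$.

A full conditional analogue of split conformal prediction would have three properties. It would (1) be exact in finite samples for every distribution, (2) handle a general class $\F$, and (3) be \emph{inductive}, meaning that it computes one threshold $\hat g\in\F$ and then discards the calibration data. Existing methods have two of the three. Split and Mondrian conformal prediction \citep{Vovk2003} are exact and inductive, but handle only disjoint groups. Quantile regression over $\F$ \citep{Jung2023} is inductive and general, but biased \citep{Bai2021}. The method of \citet{GCC} is exact and general, but it is a form of full conformal prediction, and it re-solves a linear program for every test point.

This cost has shaped later work. \citet{Duchi2025} and \citet{Bairaktari2025} return to quantile regression and accept approximate coverage, and Duchi points to efficient valid methods as an open direction. \citet{GCC2} put the typical cost of their earlier method at $\Omega(d^3)$ per test point and name it as one of that method's two main drawbacks. Their inductive alternatives restore marginal coverage asymptotically. Here we show that all three properties can hold at once.

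\subsection{Preview of contributions}

\paragraph{One threshold, exact coverage.}
Suppose $|\Phi(x)|\le B$ for all $x$. Theorem~\ref{thm:main} constructs a random threshold that satisfies \eqref{eq:goal} for every distribution. As in split conformal prediction, the threshold must sometimes be infinite. If $\E\Phi\Phi^\top\succeq I$ and $n\gtrsim B^2\log^2(n/\delta)$, this has probability at most $\delta$. Proposition~\ref{prop:lower} shows that $n\gtrsim B^2\log(1/\delta)$ is necessary. For whitened features, $B^2$ is the largest leverage, which is at least $d$.

For example, let each individual have two attributes with $r$ levels each, with all combinations equally likely, and let the $2r$ levels be the groups. After whitening, $B^2=d=2r-1$. The leave-one-out bound $d/((n+1)\PP(X\in G))$ on the bias of quantile regression in group $G$ is vacuous until $n$ is of order $d^2$. Our threshold has no bias, and it is finite with high probability once $n$ is of order $d\log^2d$.

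\paragraph{Training-conditional coverage.}
With high probability our threshold is a slightly perturbed quantile regression fit on nearly all of the data. It therefore also has the training-conditional accuracy of quantile regression (Corollary~\ref{cor:pac}).

\paragraph{Proportional dimension.}
When $d$ is proportional to $n$, we allow the test point to choose among $n^{o(1)}$ stored fits. Theorem~\ref{thm:prop} shows that this is again exact, and that its efficiency approaches that of full refitting.

\subsection{Outline}

Section~\ref{sec:single} presents the main construction and its limits. Section~\ref{sec:prop} treats proportional dimension, Section~\ref{sec:comp} treats computation, and Section~\ref{sec:disc} compares the two procedures. The remaining proofs are in the Appendix.

\textbf{Notation}: We write $N=n+1$, $\Phi_i=\Phi(X_i)$, $S_i=S(X_i,Y_i)$ and $\ab=\min\{\alpha,1-\alpha\}$. The Euclidean norm is $|\cdot|$, and $G_I=\sum_{i\in I}\Phi_i\Phi_i^\top$. A threshold $g$ \emph{misses} observation $i$ if $S_i>g(X_i)$. Throughout, $n\ge3$, $\delta\in(0,1)$ and $\Lambda=\log(n/\delta)$. The symbol $C_\alpha$ denotes a large constant depending only on $\alpha$.

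\section{Exact coverage from a single threshold}\label{sec:single}

In this section $\F$ contains the constants. A \emph{threshold rule} is a set \eqref{eq:set} in which $\hat g$ is either an element of $\F$ or \emph{degenerate}. Degenerate means that, for some $f\in\F$, we have $\hat g=+\infty$ on $\{f>0\}$ (or on $\{f\ge0\}$) and $\hat g=-\infty$ elsewhere. The \emph{coin rule} takes $\hat g\equiv-\infty$ with probability $\alpha$ and $\hat g\equiv+\infty$ otherwise. It satisfies \eqref{eq:goal} and is uninformative.

We assume that the data are almost surely in \emph{general position}: no $\beta$ has $S_i=\Phi_i^\top\beta$ on a set of indices whose feature vectors are linearly dependent. This is automatic for i.i.d.\ data when $S\mid X$ is continuous. Otherwise, add arbitrarily small i.i.d.\ continuous noise to the scores. The noise for the test point can be drawn in advance and subtracted from the intercept of $\hat g$, so the output is still a threshold rule. The assumption therefore does not restrict the distribution.

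\subsection{Warm-up: tilted quantile regression}

The pinball loss is $\ell_\alpha(\theta,S)=\max_{\eta\in[-\alpha,1-\alpha]}\eta(S-\theta)$. For an index set $I$ and a \emph{tilt} $\xi\in\R^d$, let
\[
\beta_I(\xi)\in\operatorname*{argmin}_{\beta\in\R^d}\ \sum_{i\in I}\ell_\alpha(\Phi_i^\top\beta,S_i)+\xi^\top\beta .
\]
The dual linear program is
\begin{equation}\label{eq:dual}
V_I(\xi)=\max\Big\{\sum_{i\in I}\eta_iS_i:\ \eta\in[-\alpha,1-\alpha]^I,\ \sum_{i\in I}\eta_i\Phi_i=\xi\Big\}.
\end{equation}
Let $Z_I$ be the set of tilts for which \eqref{eq:dual} is feasible. For $\xi\in Z_I$, both programs attain the value $V_I(\xi)$. Call $\eta_i$ \emph{fractional} if it lies in $(-\alpha,1-\alpha)$. The first two parts of the next lemma are versions of facts in \citet{GCC,GCC2}.

\begin{lemma}\label{lem:dual}
Let the data be in general position and let $i\in I$.
\begin{enumerate}
\item[(i)] For $\xi\in Z_I$, the program \eqref{eq:dual} has a unique solution $\eta(\xi)$. For all but at most $d$ indices $j$, we have $\eta_j(\xi)=\one\{S_j>\Phi_j^\top\beta_I(\xi)\}-\alpha$.
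\item[(ii)] Suppose $u\in[-\alpha,1-\alpha]$, $\xi-u\Phi_i\in Z_{I\setminus i}$ and $u\ne\eta_i(\xi)$. Then $S_i>\Phi_i^\top\beta_{I\setminus i}(\xi-u\Phi_i)$ if and only if $u<\eta_i(\xi)$.
\item[(iii)] If $\xi$ is Gaussian with any mean and covariance $\sigma^2I$, then the probability that $\xi\in Z_I$ and $\eta_i(\xi)$ is fractional is at most $|\Phi_i|/(2\sigma)$.
\end{enumerate}
\end{lemma}

Take $I=[N]$, $\xi=0$ and $U\sim\mathrm{Unif}[-\alpha,1-\alpha]$. The randomized set of \citet{GCC}, which we call $\hat C_{\rm full}$, misses the test point when $U\le\eta_N(0)$. This has probability $\alpha+\eta_N(0)$ given the data, so \eqref{eq:goal} follows from $\sum_i\eta_i(0)\Phi_i=0$ and exchangeability. By part (ii), its threshold is $\Phi_N^\top\beta_{[n]}(-U\Phi_N)$ when this tilt is feasible. The tilt depends on the test point, which is why a refit is needed.

Ordinary quantile regression corresponds to $u=0$. Its leave-one-out miss indicators equal $\alpha+\eta_i(0)$ except at fractional coordinates. Those coordinates produce the bias that we must cancel.

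\subsection{Finite dimensional classes}\label{sec:proc}

Assume that $\sup_x|\Phi(x)|\le B$, where $B^2\ge d$, and that $n\ge C_\alpha B^2\Lambda^2$. Put
\[
m=\lceil 10^5B^2\Lambda/\ab^2\rceil,\qquad K=\lceil6\Lambda\rceil .
\]
Partition $N$ \emph{slots} into blocks $I_*,I_1,\dots,I_K,J$ of size $m$ and a main block $I_0$ holding the rest. Write $m_k=|I_k|$, and define
\[
\epsilon_0=\sqrt{m/n},\qquad \epsilon_k=\frac{\ab}{40},\qquad p_k=\frac{40\epsilon_0}{\ab}\,2^{-k}\quad(1\le k\le K),\qquad p_J=\frac\delta4 .
\]
Let $p_0=1-p_J-\sum_{k\ge1}p_k$. For large $C_\alpha$ we have $m_0\ge n/2\ge m$ and $\epsilon_0\le\ab/160$, and hence $p_0\ge1/2$.

Imagine that every slot holds an observation. We give each slot $i\notin I_*$ a random threshold $g_i$ that uses only the \emph{other} slots.

\medskip\noindent\textbf{Step 1: screening.} If $\lambda_{\min}(G_{I_*})<m/2$, then every slot in $I_0\cup\dots\cup I_K$ provisionally receives the coin rule. In that case set $D=0$ and skip Step 2.

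\medskip\noindent\textbf{Step 2: overcorrection.} Set $D_{-1}=0$. For $k=0,\dots,K$, draw independent vectors $\zeta_{k,1},\dots,\zeta_{k,n}$ from $\mathcal N(0,(B/\epsilon_k)^2I)$ and form the tilts
\[
\xi_{k,t}=-\frac{m_k}{p_k}D_{k-1}+\zeta_{k,t}.
\]
The provisional rule for slot $i\in I_k$ picks $t$ uniformly and uses $\Phi(\cdot)^\top\beta_{I_k\setminus i}(\xi_{k,t})$. If $\xi_{k,t}\notin Z_{I_k\setminus i}$, it uses the coin rule. Let $\alpha+e_i$ be the probability, over $t$ and the coin, that this rule misses observation $i$. Update
\begin{equation}\label{eq:update}
D_k=D_{k-1}+\frac{p_k}{m_k}\sum_{i\in I_k}e_i\Phi_i .
\end{equation}
At the end set $D=D_K$.

\medskip\noindent\textbf{Step 3: exact cancellation.} Put $\gamma=\delta/8$ and
\[
\Theta=\frac{\det G_J}{\det(G_J+\gamma I)}\in[0,1].
\]
Each slot in $I_0\cup\dots\cup I_K$ keeps its provisional rule with probability $\Theta$, and otherwise takes the coin rule. Let $\mathcal B$ be the multiset of observations outside $J$. Let $\bar D=\E[D\mid\mathcal B]$ be the mean of $D$ over the Gaussian draws and a uniformly random ordering of $\mathcal B$. Slot $i\in J$ receives a random degenerate threshold with $\PP(g_i(x)=-\infty)=\alpha+h_i(\Phi(x))$ for all $x$, where
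\begin{equation}\label{eq:h}
h_i(\phi)=-\frac{m}{p_J}\cdot\frac{\phi^\top\adj(G_{J\setminus i})\bar D}{\det(G_{J\setminus i}+\gamma I+\phi\phi^\top)} .
\end{equation}
Here $\adj$ is the adjugate matrix. We prove in the Appendix that such a threshold exists.

\medskip\noindent\textbf{Output.} Choose one of $I_0,\dots,I_K,J$ with probabilities $p_0,\dots,p_K,p_J$, and a uniform slot $i$ within it. Fill the other $n$ slots with the calibration data and return $\hat g=g_i$. The test point is never used.

\begin{theorem}\label{thm:main}
Suppose $\F$ contains the constants, $\sup_x|\Phi(x)|\le B$, $B^2\ge d$ and $n\ge C_\alpha B^2\Lambda^2$. Then the procedure above is well defined and returns a threshold rule with the following properties.
\begin{enumerate}
\item[(a)] For every exchangeable law of $(X_i,Y_i)_{i=1}^{n+1}$, the identity \eqref{eq:goal} holds.
\item[(b)] If the data are i.i.d.\ and $\E\Phi_1\Phi_1^\top\succeq I$, then $\hat g$ is degenerate with probability at most $\delta$.
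\item[(c)] In the setting of (b), with probability at least $1-\delta-C_\alpha B\sqrt{\Lambda/n}$ we have $\hat g=\Phi(\cdot)^\top\beta_I(\zeta)$. Here $I$ and $\zeta$ are independent of the data, $I$ omits at most $C_\alpha B^2\Lambda^2$ calibration points, and $\zeta\sim\mathcal N(0,\sigma^2I)$ with $\sigma^2\le n/\Lambda$.
\end{enumerate}
\end{theorem}

The theorem needs no density bound, and it does not require the conditional quantile to lie in $\F$. The scaling in (b) can be estimated from the data used to fit the score, and errors in that estimate do not affect (a). In (c), the coordinates of the tilt are of smaller order than the $\sqrt n$ sampling fluctuation of the quantile regression estimating equation.

Taking $f$ in \eqref{eq:goal} to be an indicator or a likelihood ratio gives the first corollary.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}(a), we have $\PP(Y_{n+1}\in\hat C(X_{n+1})\mid X_{n+1}\in G)=1-\alpha$ for every group $G$ of positive probability with $\one_G\in\F$. For i.i.d.\ calibration data, the coverage is also exactly $1-\alpha$ under every covariate shift whose likelihood ratio lies in $\F$.
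\end{corollary}

\begin{corollary}\label{cor:pac}
In the setting of Theorem~\ref{thm:main}(b), suppose that $S\mid X$ is continuous and $\E\Phi_1\Phi_1^\top\preceq\kappa^2I$. Then
\[
\E\sup_{|v|\le1}\Big|\E\big[\Phi_{n+1}^\top v\,\big(\one\{Y_{n+1}\in\hat C(X_{n+1})\}-(1-\alpha)\big)\,\big|\,\hat g\big]\Big|\le\kappa\Big(C_\alpha B\sqrt{\Lambda/n}+\delta\Big).
\]
\end{corollary}

For $B^2=O(d)$, $\kappa=O(1)$ and $\delta=1/n$, this bound is $O(\sqrt{d\log n/n})$.

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
By exchangeability, $\E D_k$ is the coverage error contributed by the provisional rules of blocks $0,\dots,k$. Block $k$ is tilted so that its own contribution is close to $-D_{k-1}$. What remains comes from its Gaussian noise and its fractional coordinates, and by Lemma~\ref{lem:dual} this is a small multiple of $p_k$. A block of half the weight can cancel that remainder, so the error decays geometrically.

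The tilts must remain feasible. A Euclidean argument would need $n\gg d^2$, because $Z_I$ can be far from round. We instead use the norm whose unit ball is the symmetric zonotope of the sample. A random block of $O(B^2\Lambda)$ points approximates this body within a constant factor.

For Step 3, the identity $\adj(G+\phi\phi^\top)\phi=\adj(G)\phi$ gives
\begin{equation}\label{eq:cancel}
\frac{p_J}{m}\sum_{i\in J}h_i(\Phi_i)\Phi_i=-\frac{G_J\adj(G_J)\bar D}{\det(G_J+\gamma I)}=-\Theta\bar D,
\end{equation}
even when $G_J$ is singular. This cancels the remaining error $\Theta D$ in expectation. Finally, $h_i$ is a signed mixture of half-space indicators with total mass proportional to $|\bar D|$. Step 2 makes this mass small enough to be absorbed into a probability distribution.
\end{proof}

The next result shows that bounded features and occasional degenerate outputs are both unavoidable.

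\begin{proposition}\label{prop:lower}
Let $S(x,y)=y\in\R$. Suppose a procedure maps the calibration data to a threshold rule and satisfies \eqref{eq:goal} for all i.i.d.\ laws $P$ with $\E_P|\Phi|<\infty$. Then for every such $P$:
\begin{enumerate}
\item[(i)] If $\Phi$ is unbounded on $\mathcal X$, then $\hat g$ is almost surely degenerate.
\item[(ii)] For every $f\in\F$ that is not identically zero, $\hat g$ is degenerate with probability at least $P(f(X)=0)^n$.
\end{enumerate}
\end{proposition}

Take $B^2\ge2$, $X\sim\mathrm{Bernoulli}(B^{-2})$ and $\Phi(x)=B(x,1-x)$, so that $\E\Phi\Phi^\top\succeq I$. By (ii), conclusion (b) of Theorem~\ref{thm:main} requires $(1-B^{-2})^n\le\delta$, and hence $n\ge\frac12B^2\log(1/\delta)$. When $\delta$ is polynomially small in $n$, our sample size is therefore within one logarithmic factor of optimal.

\subsection{Related work}

The closest results are those of \citet{GCC,GCC2}. We use their coverage target, their dual formulation, and their link between dual variables and leave-one-out errors. The results of \citet{Jung2023}, \citet{Areces2024}, \citet{Duchi2025} and \citet{Bairaktari2025} give training-conditional bounds for inductive thresholds, and Areces et al.\ also prove lower bounds at the rate $\sqrt{d/n}$. The proof of Corollary~\ref{cor:pac} follows this line of work. \citet{Angelopoulos2026} bounds the risk of multidimensional calibration up to a stability term. One-sided coverage of overlapping groups can be obtained by taking unions of groupwise sets \citep{Barber2021,Aldirawi2026}, which is generally conservative. None of these gives \eqref{eq:goal} for an inductive threshold.

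Several of our tools come from other settings. Random linear tilts are the objective perturbation of \citet{Chaudhuri2011}. Feeding past coverage errors into the next fit is the idea behind adaptive conformal inference \citep{GC2021}. Removing bias with corrections of geometrically decreasing probability recalls \citet{Rhee2015}. The comparison of zonotopes follows the $\ell_1$ embedding arguments of \citet{Talagrand1990} and \citet{Cohen2015}. Determinants are used to debias least squares by \citet{Derezinski2017}, and Fourier representations by half-spaces appear in \citet{Barron1993}.

The procedure of the next section reweights stored fits. This is related to \citet{Fong2021}, who approximate full conformal prediction by importance sampling, and to \citet{Bhattacharyya2026}, who obtain $1-2\alpha$ marginal coverage for such approximations.

\section{Extension to proportional dimension}\label{sec:prop}

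Theorem~\ref{thm:main} does not apply when $d$ is proportional to $n$. In that regime we let the test point select among a few stored fits. A Gaussian tilt shifted by $U\Phi_N$ is a reweighting of an unshifted one, so rejection sampling can replace the refit.

Assume again that $|\Phi|\le B$. Fix $\omega>0$ and put
\[
\sigma=B/\omega,\quad \tau=\sqrt{6\Lambda},\quad L=B^2+\sigma B\tau,\quad Q=e^{3\omega^2/2+\omega\tau},\quad R=\lceil2Q\log(1/\delta)\rceil .
\]
Let $|\xi|_I=\inf\{\max_j|w_j|:\sum_{j\in I}w_j\Phi_j=\xi\}$. If $\lambda_{\min}(G_{[N]})\ge4B^2/\ab$, define
\[
\mathcal A=\Big\{\xi:\ |\xi|_{[N]}\le\ab/2,\ \ \max_{j\le N}|\Phi_j^\top\xi|\le L\Big\},
\]
and otherwise put $\mathcal A=\emptyset$.

At calibration, draw independent $\zeta_1,\dots,\zeta_R\sim\mathcal N(0,\sigma^2I)$ and compute $\beta_r=\beta_{[n]}(\zeta_r)$ for each feasible $\zeta_r$. At test time, draw $U\sim\mathrm{Unif}[-\alpha,1-\alpha]$ and put $\xi_r=\zeta_r+U\Phi_N$. For $r=1,\dots,R$ in turn, accept $r$ with probability
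\begin{equation}\label{eq:accept}
\frac{\one\{\xi_r\in\mathcal A\}}{Q}\exp\Big(\frac{|\zeta_r|^2-|\xi_r|^2}{2\sigma^2}\Big).
\end{equation}
Use the threshold $\Phi_N^\top\beta_r$ for the first accepted $r$, and the coin rule if none is accepted.

We measure efficiency by the criterion that the dual program maximizes,
\[
T(\hat C)=\E\big[S_N\big(\one\{Y_N\notin\hat C(X_N)\}-\alpha\big)\big].
\]
To interpret it, suppose that $S\mid X$ is continuous and that its conditional $(1-\alpha)$-quantile $q$ lies in $\F$. Let $C^*$ be the oracle set with threshold $q$. For any $\hat C$ satisfying \eqref{eq:goal}, we may replace $S_N$ by $S_N-q(X_N)$ in $T$. Hence
\[
T(C^*)-T(\hat C)=\E\big[|S_N-q(X_N)|\,\one\{Y_N\in C^*(X_N)\triangle\hat C(X_N)\}\big],
\]
which is a weighted distance from the oracle.

\begin{theorem}\label{thm:prop}
For every $n$, $\omega$, $\delta$ and every exchangeable law, this procedure satisfies \eqref{eq:goal}.

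Suppose in addition that the data are i.i.d., with $\E|\Phi_1^\top v|\ge\rho$ and $\E(\Phi_1^\top v)^2\le\kappa^2$ for all unit vectors $v$. Suppose also that $n\ge512B^2/(\ab\rho^2)$, $\sigma(\sqrt d+\tau)\le\ab\rho n/8$ and $R\le n$. Put $c=\rho^4/(32\kappa^4)$.
\begin{enumerate}
\item[(a)] On an event of probability at least $1-\delta-e^{-cn}$, which can be checked at calibration, every threshold is computed from $(\zeta_r,\beta_r)_{r\le R}$ and $\Phi_N$ alone, in $O(Rd)$ operations.
\item[(b)] If $\E S_1^2<\infty$, then
\[
0\le T(\hat C_{\rm full})-T(\hat C)\le\Big(\delta+\frac{4B\sqrt d}{\omega\ab\rho n}+e^{-cn/2}\Big)(\E S_1^2)^{1/2}.
\]
\end{enumerate}
\end{theorem}

Let $B^2=O(d)$, let $\rho$, $\kappa$ and $\E S_1^2$ be fixed, and let $d/n$ be a small constant. The choices $\delta=1/n$ and $\omega=(\log n)^{1/4}$ give $R=n^{o(1)}$, and the loss in (b) tends to zero.

\section{Computing the threshold}\label{sec:comp}

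We return to the procedure of Section~\ref{sec:proc}. If the chosen slot lies in $I_0$, the output needs one quantile regression and the eigenvalues of two Gram matrices. A complete run of Steps 1 and 2 solves at most $nN$ linear programs. The only difficulty is $\bar D$, which averages over all orderings of $\mathcal B$. It does not have to be computed.

\begin{proposition}\label{prop:comp}
With real arithmetic and exact sampling from fixed one-dimensional distributions, a threshold satisfying all conclusions of Theorem~\ref{thm:main} can be drawn in expected time polynomial in $n$ and $1/\delta$.
\end{proposition}

The proof replaces $\bar D$ by independent simulations of $D$, combined through a Bernoulli factory.

\section{Choosing between the procedures}\label{sec:disc}

Theorem~\ref{thm:main} shows that exact conditional guarantees do not require test-time refitting. Its constants are large and we have not optimized them. The procedure of Section~\ref{sec:prop} is simpler and is defined at every sample size, but it stores several fits. Both proofs use only the pairs $(\Phi_i,S_i)$, so exactness also holds for features that depend on the label, as in \citet{Bairaktari2025}.

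Two questions remain open. One is whether $\Lambda^2$ can be replaced by $\Lambda$ in Theorem~\ref{thm:main}. The other is whether a single threshold suffices in proportional dimension under the assumptions of Theorem~\ref{thm:prop}.

\appendix
\section{Appendix}

\subsection{Standard tools}

Below, $\chi_j$ are independent random signs.
\begin{enumerate}
\item[(T1)] \citep[Section 6]{Hoeffding1963} Consider the sum of a sample from a finite population of vectors. The mean of a continuous convex function of this sum is no larger under sampling without replacement than under sampling with replacement.
\item[(T2)] (Chernoff) If independent variables in $[0,b]$ have total mean at most $\mu$, then their sum is at least $2\mu$ with probability at most $e^{-\mu/(3b)}$. By (T1), this also holds for sampling without replacement.
\item[(T3)] \citep[Lemma 6.3 and Theorem 4.12]{LT} Let $\Phi_j$ be i.i.d., let $h$ be $1$-Lipschitz with $h(0)=0$, let $\mathcal V\subset\R^d$ be bounded, and let $F$ be nonnegative, convex and increasing. Then
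\[
\E F\Big(\sup_{v\in\mathcal V}\Big|\sum_j\big(h(\Phi_j^\top v)-\E h(\Phi_j^\top v)\big)\Big|\Big)\le\E F\Big(4\sup_{v\in\mathcal V}\Big|\sum_j\chi_j\Phi_j^\top v\Big|\Big).
\]
\item[(T4)] \citep[Theorem 5.1.1]{Tropp2015} Let $\Phi_j$ be i.i.d.\ with $|\Phi_j|\le B$. If $\E\Phi_1\Phi_1^\top\succeq I$, then $\PP(\lambda_{\min}(G_I)<|I|/2)\le de^{-|I|/(8B^2)}$. If $\E\Phi_1\Phi_1^\top\preceq\kappa^2I$, then $\E\lambda_{\max}(G_I)\le2\kappa^2|I|+B^2\log d$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:dual}}

(i) Fix the minimizer $\beta=\beta_I(\xi)$. Whenever $S_j\ne\Phi_j^\top\beta$, complementary slackness forces every dual solution to have $\eta_j=\one\{S_j>\Phi_j^\top\beta\}-\alpha$. By general position, the remaining indices have linearly independent features. There are thus at most $d$ of them, and the constraint $\sum_j\eta_j\Phi_j=\xi$ determines their coordinates.

(ii) Put $F_\xi(u)=uS_i+V_{I\setminus i}(\xi-u\Phi_i)$, with $V_{I\setminus i}=-\infty$ off $Z_{I\setminus i}$. This function is concave. By (i), its unique maximizer on $[-\alpha,1-\alpha]$ is $\eta_i=\eta_i(\xi)$. The primal program gives $V_{I\setminus i}(\zeta')\le V_{I\setminus i}(\zeta)+(\zeta'-\zeta)^\top\beta_{I\setminus i}(\zeta)$. Therefore
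\[
0<F_\xi(\eta_i)-F_\xi(u)\le(\eta_i-u)\big(S_i-\Phi_i^\top\beta_{I\setminus i}(\xi-u\Phi_i)\big),
\]
so the two factors have the same sign.

(iii) If $\Phi_i=0$, then $S_i\ne0$ by general position, and $\eta_i$ is never fractional. Suppose $\Phi_i\ne0$. By concavity, a fractional $\eta_i(\xi)$ is the unique maximizer of $F_\xi$ on all of $\R$. Also $F_{\xi+s\Phi_i}(u)=F_\xi(u-s)+sS_i$. So if $\eta_i(\xi)$ and $\eta_i(\xi+s\Phi_i)$ are both fractional, they differ by $s$, and $|s|<1$. The set in question thus meets every line parallel to $\Phi_i$ in a set of length at most $|\Phi_i|$. The conditional Gaussian density on each line is at most $1/(\sigma\sqrt{2\pi})$. \qed

\subsection{Geometric decay of the error}

\begin{lemma}\label{lem:decay}
Fix any multiset $\mathcal B$ of $M=N-m$ observations in general position, and place it in the slots outside $J$ in uniformly random order. With probability at least $1-(\delta/n)^4$, one of the following holds:
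\begin{itemize}
\item Step 2 is skipped;
\item $\xi_{k,t}\in Z_{I_k\setminus i}$ for all $k$, $t$ and $i\in I_k$, and $|D|\le B(\delta/n)^4$.
\end{itemize}
Consequently $\E[|D|\mid\mathcal B]\le2B(\delta/n)^4$.
\end{lemma}

\begin{proof}
By \eqref{eq:update} we always have $|D|\le B$, so the last claim follows from the first. Put $\Sigma=M^{-1}\sum_{j\in\mathcal B}\Phi_j\Phi_j^\top$.

Suppose first that $v^\top\Sigma v<1/4$ for some unit vector $v$. Step 2 runs only if $\sum_{j\in I_*}(\Phi_j^\top v)^2\ge m/2$. By (T2), this has probability at most $e^{-m/(12B^2)}\le(\delta/n)^4$.

From now on assume $\Sigma\succeq I/4$. We analyze Step 2 as though it always runs. Put $H=4B^2$, so that $|\Phi_i^\top\Sigma^{-1}\Phi_j|\le H$. Define a pair of dual norms by
\[
\|v\|_*=\frac1M\sum_{j\in\mathcal B}|\Phi_j^\top v|,\qquad\|\xi\|=\sup_{\|v\|_*\le1}\xi^\top v .
\]
We have $\xi^\top v=M^{-1}\sum_j(\Phi_j^\top\Sigma^{-1}\xi)(\Phi_j^\top v)$ and $\|v\|_*\le B|v|$. Hence
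\begin{equation}\label{eq:norms}
\|\xi\|\le\max_{j\in\mathcal B}|\Phi_j^\top\Sigma^{-1}\xi|,\qquad\|\Phi_i\|\le H,\qquad|\xi|\le B\|\xi\|.
\end{equation}
Consider the following events, each required for all $k=0,\dots,K$.
\begin{enumerate}
\item[(E1)] For all $v$, we have $\frac12\|v\|_*\le m_k^{-1}\sum_{i\in I_k}|\Phi_i^\top v|\le\frac32\|v\|_*$.
\item[(E2)] For all $t$, we have $\|\zeta_{k,t}\|\le m_k\epsilon_k$.
\item[(E3)] For each $i\in I_k$, at most $\epsilon_kn$ values of $t$ have both $\xi_{k,t}\in Z_{I_k}$ and $\eta_i(\xi_{k,t})$ fractional. Here $\eta$ is the dual solution on $I_k$.
\end{enumerate}

\emph{Probability of (E1).} Let $\Delta=\sup_{\|v\|_*\le1}\big|\sum_{i\in I_k}(|\Phi_i^\top v|-\|v\|_*)\big|$ and $s=1/(64H)$. By (T1), to bound $\E e^{s\Delta}$ we may sample the block with replacement. For fixed $j$, the variables $y_{ij}=\Phi_j^\top\Sigma^{-1}\Phi_i$ are then independent, with $|y_{ij}|\le H$ and $\E y_{ij}^2=\Phi_j^\top\Sigma^{-1}\Phi_j\le H$. Apply (T3), \eqref{eq:norms}, and $\cosh x\le1+x^2$ for $|x|\le1$:
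\[
\E e^{s\Delta}\le\E\exp\Big(4s\Big\|\sum_i\chi_i\Phi_i\Big\|\Big)\le2\sum_{j\in\mathcal B}\prod_i\E\cosh(4sy_{ij})\le2Me^{16s^2Hm_k}.
\]
Markov's inequality gives $\PP(\Delta>m_k/2)\le2Me^{-m_k/(256H)}\le2Me^{-10\Lambda}$.

\emph{Probability of (E2).} The variable $\Phi_j^\top\Sigma^{-1}\zeta_{k,t}$ is centered Gaussian with standard deviation at most $4B^2/\epsilon_k$. For every $k$ we have $m_k\epsilon_k^2\ge m\ab^2/1600$. So $m_k\epsilon_k$ is at least $10\Lambda$ standard deviations. By \eqref{eq:norms}, each pair $(k,t)$ fails with probability at most $2Me^{-10\Lambda}$.

\emph{Probability of (E3).} Condition on the ordering and on the earlier rounds. The tilts $\xi_{k,t}$ are then i.i.d.\ Gaussian. By Lemma~\ref{lem:dual}(iii), each $t$ is counted with probability at most $\epsilon_k/2$. Since $n\epsilon_k\ge n\epsilon_0\ge m$, (T2) shows that each $i$ fails with probability at most $e^{-n\epsilon_k/6}\le e^{-10\Lambda}$.

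Both $M$ and $K+1$ are at most $n$. The total failure probability is therefore at most $5n^3e^{-10\Lambda}\le(\delta/n)^4$.

\emph{The induction.} Assume (E1)--(E3). We show that $\|D_{k-1}\|\le p_k\ab/8$ for $k=0,\dots,K$. This is trivial for $k=0$. Suppose it holds for $k$. Then (E2) gives $\|\xi_{k,t}\|\le m_k\ab/4$. By (E1), \eqref{eq:norms} and $m_k\ge4H$, every $i\in I_k$ and $v$ satisfy
\[
\ab\sum_{j\in I_k\setminus i}|\Phi_j^\top v|\ge\ab\Big(\frac{m_k}2-H\Big)\|v\|_*\ge\frac{\ab m_k}4\|v\|_*\ge\xi_{k,t}^\top v .
\]
The left side is at most the support function of the compact convex set $Z_{I_k\setminus i}$. Hence $\xi_{k,t}\in Z_{I_k\setminus i}\subseteq Z_{I_k}$.

Now apply Lemma~\ref{lem:dual}(ii) with $u=0$. Unless $\eta_i(\xi_{k,t})$ is fractional, the miss indicator for slot $i$ and draw $t$ equals $\alpha+\eta_i(\xi_{k,t})$. In all cases the two differ by at most one. By (E3),
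\[
e_i=\frac1n\sum_t\eta_i(\xi_{k,t})+c_i,\qquad|c_i|\le\epsilon_k .
\]
Substitute this into \eqref{eq:update} and use $\sum_i\eta_i(\xi)\Phi_i=\xi$. The term $D_{k-1}$ cancels, which leaves
\[
D_k=\frac{p_k}{m_k}\Big(\frac1n\sum_t\zeta_{k,t}+\sum_{i\in I_k}c_i\Phi_i\Big).
\]
By (E2) and the upper bound in (E1), we get $\|D_k\|\le\frac52p_k\epsilon_k$. For $k=0$ this is at most $\frac52\epsilon_0=p_1\ab/8$. For $1\le k<K$ it equals $p_{k+1}\ab/8$. This completes the induction. Finally, $|D_K|\le B\|D_K\|\le B2^{-K}\le B(\delta/n)^4$.
\end{proof}

\subsection{Representation by half-spaces}

\begin{lemma}\label{lem:half}
There is a numerical constant $c_0\le6$ with the following property. For every positive definite $A$ and every $a\in\R^d$, there is a random open or closed half-space $\mathcal H\subset\R^d$ such that
\[
c_0|a|\Big(\PP(\phi\in\mathcal H)-\frac12\Big)=\frac{a^\top A^{-1/2}\phi}{1+\phi^\top A^{-1}\phi}\qquad\text{for all }\phi\in\R^d .
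\]
\end{lemma}

\begin{proof}
Assume $a\ne0$, since otherwise any half-space works. Put $w(t)=te^{-t^2/2}$ and $\psi(r)=\int_0^\infty w(t)\cos(tr)\,dt$. Then $|\psi|\le1$. Two integrations by parts give
\[
r^2|\psi(r)|\le|w'(0)|+\int_0^\infty|w''|=2+4e^{-3/2}<3 .
\]
Hence $\int_\R|\psi|\le4\sqrt3$, and $c_0:=\sqrt{2/\pi}\int_\R|\psi|\le6$. For $z\sim\mathcal N(0,I)$ and $b\in\R^d$,
\[
\E\psi(z^\top b)=\int_0^\infty te^{-t^2(1+|b|^2)/2}\,dt=\frac1{1+|b|^2}.
\]

Draw $(z,r)$ with density $|a^\top z||\psi(r)|/(c_0|a|)$ relative to the product of $\mathcal N(0,I)$ and Lebesgue measure. If $\psi(r)\,a^\top z>0$, let $\mathcal H=\{\phi:z^\top A^{-1/2}\phi>r\}$. Otherwise let $\mathcal H$ be the complement of that set. Put $b=A^{-1/2}\phi$, and take expectations under $z\sim\mathcal N(0,I)$. Then
\begin{align*}
c_0|a|\Big(\PP(\phi\in\mathcal H)-\frac12\Big)&=\E\Big[a^\top z\int_\R\psi(r)\Big(\one\{r<z^\top b\}-\frac12\Big)dr\Big]\\
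&=\E\Big[a^\top z\int_{-\infty}^{z^\top b}\psi(r)\,dr\Big]=a^\top b\;\E\psi(z^\top b)=\frac{a^\top b}{1+|b|^2}.
\end{align*}
The third equality is Gaussian integration by parts.
\end{proof}

\subsection{Proofs of the main coverage guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 3 is well defined.} Fix $i\in J$, and put $G=G_{J\setminus i}$ and $A=G+\gamma I$. For $y\in\R^d$ define
\[
a(y)=-\frac m{p_J}\,\frac{A^{1/2}\adj(G)\,y}{\det A},\qquad W(y)=c_0|a(y)| .
\]
Since $\det(A+\phi\phi^\top)=(1+\phi^\top A^{-1}\phi)\det A$, the function $h_i$ is the right side of Lemma~\ref{lem:half} with $a=a(\bar D)$. Let $\lambda_l$ be the eigenvalues of $G$. The symmetric matrix $A^{1/2}\adj(G)/\det A$ has eigenvalues
\[
(\lambda_l+\gamma)^{-1/2}\prod_{j\ne l}\frac{\lambda_j}{\lambda_j+\gamma}\in[0,\gamma^{-1/2}].
\]
Thus $W(y)\le72m\delta^{-3/2}|y|$. By Jensen's inequality, Lemma~\ref{lem:decay} and $mB\le n^2$,
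\begin{equation}\label{eq:W}
W(\bar D)\le\E[W(D)\mid\mathcal B]\le144/n^2\le\ab .
\end{equation}
Write $W=W(\bar D)$ and define $g_i$ as follows.
\begin{itemize}
\item With probability $W$, draw $\mathcal H$ from Lemma~\ref{lem:half}. Set $g_i(x)=-\infty$ if $\Phi(x)\in\mathcal H$, and $g_i(x)=+\infty$ otherwise.
\item With probability $\alpha-W/2$, set $g_i\equiv-\infty$.
\item With probability $1-\alpha-W/2$, set $g_i\equiv+\infty$.
\end{itemize}
These probabilities are nonnegative by \eqref{eq:W}. Each outcome is degenerate, because $\F$ contains the constants. Lemma~\ref{lem:half} gives $\PP(g_i(x)=-\infty)=\alpha+h_i(\Phi(x))$.

\emph{Part (a).} For $i\in I_k$, the rule $g_i$ uses only $I_*$, $I_0,\dots,I_{k-1}$, $I_k\setminus i$ and $J$. For $i\in J$, it uses only $\mathcal B$ and $J\setminus i$. So placing the test point in the empty slot does not change the output. By exchangeability, the law of the filled array does not depend on which slot was chosen. The coin rule contributes no error, and therefore
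\[
\E\big[\Phi_{n+1}\big(\one\{Y_{n+1}\notin\hat C(X_{n+1})\}-\alpha\big)\big]=\E[\Theta D]+\E\Big[\frac{p_J}m\sum_{i\in J}h_i(\Phi_i)\Phi_i\Big].
\]
The identity $\adj(G+\phi\phi^\top)\phi=\adj(G)\phi$ follows from the Sherman--Morrison formula for positive definite $G$, and extends to semidefinite $G$ by continuity. It lets us replace $\adj(G_{J\setminus i})$ by $\adj(G_J)$ in $h_i(\Phi_i)$, which proves \eqref{eq:cancel}. The display above therefore equals $\E[\Theta(D-\bar D)]$. Given $\mathcal B$ and the observations in $J$, the value of $\Theta$ is fixed and the ordering of $\mathcal B$ is uniform. So this expectation is zero.

\emph{Part (b).} The output can be degenerate only in four cases.
\begin{enumerate}
\item The chosen slot lies in $J$. This has probability $\delta/4$.
\item Step 2 is skipped. By (T4), this has probability at most $de^{-m/(8B^2)}\le(\delta/n)^4$.
\item Step 2 runs and some tilt is infeasible. By Lemma~\ref{lem:decay}, this has probability at most $(\delta/n)^4$.
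\item The provisional rule is dropped in Step 3. If $\lambda_{\min}(G_J)\ge m/2$, then $1-\Theta\le2\gamma d/m\le\delta/4$. By (T4), this case has probability at most $\delta/4+(\delta/n)^4$.
\end{enumerate}
These probabilities sum to at most $\delta$.

\emph{Part (c).} The chosen slot lies in $I_1\cup\dots\cup I_K$ with probability at most $40\epsilon_0/\ab\le C_\alpha B\sqrt{\Lambda/n}$. Outside this event and the four cases above, $\hat g=\Phi(\cdot)^\top\beta_{I_0\setminus i}(\zeta_{0,t})$. This fit omits $(K+2)m$ calibration points, and its tilt has variance $B^2n/m\le n/\Lambda$ in each coordinate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pac}]
Put $\Psi_g(x,s)=\Phi(x)(\one\{s>g(x)\}-\alpha)$, and write $P\Psi_g$ for its population mean. We must bound $\E|P\Psi_{\hat g}|$. For every $g$ we have $|P\Psi_g|\le\kappa$. The complement of the event in Theorem~\ref{thm:main}(c) therefore contributes at most $\kappa(\delta+C_\alpha B\sqrt{\Lambda/n})$.

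On that event, the fit uses a set $I$ with $|I|\ge n/3$. Put $\lambda=\lambda_{\max}(G_I)$. By Lemma~\ref{lem:dual}(i),
\[
\Big|\sum_{j\in I}\Psi_{\hat g}(X_j,S_j)\Big|\le|\zeta|+\sqrt{d\lambda}.
\]
We have $\E|\zeta|\le\sqrt{nd}$, and (T4) gives $\E\lambda\le3\kappa^2n$.

It remains to compare the sample mean with the population mean. The class $\F$ produces at most $(n+1)^d$ miss patterns on $I$, by Sauer's lemma. The unit sphere has a $\frac12$-net of size at most $5^d$. Given the data, for each pattern and net point $v$, the sum $\sum_j\chi_jv^\top\Psi_g(X_j,S_j)$ is sub-Gaussian with variance proxy $\lambda$. Symmetrization and the sub-Gaussian maximal inequality give
\[
\E\sup_{g\in\F}\Big|\sum_{j\in I}\big(\Psi_g(X_j,S_j)-P\Psi_g\big)\Big|\le4\,\E\sqrt{2\lambda d\log(5(n+1))}.
\]
Add the two bounds and divide by $|I|$. The result follows from $d\le B^2$, $\log n\le\Lambda$ and $\kappa\ge1$.
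\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $f\in\F$, a point $x$ with $f(x)\ne0$, and $s\in\R$. Let $P_\epsilon$ mix $P$ with a point mass of weight $\epsilon$ at $(x,s)$. Applying \eqref{eq:goal} under $P_\epsilon$ gives
\[
\epsilon|f(x)|\cdot\big|P_\epsilon^n(s\le\hat g(x))-(1-\alpha)\big|\le\E_P|f| .
\]
The laws $P_\epsilon^n$ and $P^n$ are within $n\epsilon$ in total variation. Replace the first by the second, and then let $s\to\pm\infty$. A nondegenerate threshold is finite at $x$, so
\[
P^n(\hat g\text{ is nondegenerate})\le2n\epsilon+\frac{2\E_P|f|}{\epsilon|f(x)|}.
\]
For (i), choose an unbounded $f$, let $|f(x)|\to\infty$, and then let $\epsilon\to0$. For (ii), we may assume $P(f(X)=0)>0$. Apply the display to $P_0=P(\cdot\mid f(X)=0)$ and let $\epsilon\to0$. This shows that $\hat g$ is degenerate almost surely under $P_0^n$. The claim follows from $P^n\ge P(f(X)=0)^nP_0^n$.
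\end{proof}

\subsection{Proof of Theorem~\ref{thm:prop}}

Write $\nu=\mathcal N(0,\sigma^2I)$ and $V=V_{[N]}$, and let $\eta$ be the dual solution on $[N]$. The set $\mathcal A$ is symmetric in the $N$ observations, and $\mathcal A=-\mathcal A$.

\emph{The procedure is well defined.} Let $\xi=\sum_jw_j\Phi_j\in\mathcal A$ with $|w_j|\le\ab/2$, and let $u\in[-\alpha,1-\alpha]$. Since $\lambda_{\min}(G_{[n]})\ge3B^2/\ab$, we can write
\[
\xi-u\Phi_N=\sum_{j\le n}\big(w_j+(w_N-u)\Phi_j^\top G_{[n]}^{-1}\Phi_N\big)\Phi_j .
\]
The coefficients are at most $\ab/2+\frac54\cdot\frac\ab3<\ab$ in absolute value. So $\xi-u\Phi_N\in Z_{[n]}$, and every accepted $\zeta_r$ is feasible. For $\xi_r\in\mathcal A$ we also have
\[
|\zeta_r|^2-|\xi_r|^2=-2U\Phi_N^\top\xi_r+U^2|\Phi_N|^2\le2L+B^2=2\sigma^2\log Q,
\]
so \eqref{eq:accept} is a probability.

\emph{Exactness.} Condition on the $N$ observations and on $U$. In each trial, the sub-probability law of an accepted $\xi_r$ is $\nu(\cdot\cap\mathcal A)/Q$, which does not depend on $U$. Some trial is therefore accepted with probability
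\[
\pi=1-(1-\nu(\mathcal A)/Q)^R .
\]
The accepted tilt has law $\nu(\cdot\mid\mathcal A)$ and is independent of $U$. By Lemma~\ref{lem:dual}(ii), the miss probability given the data is
\begin{equation}\label{eq:miss}
\alpha+\pi\,\E_\nu[\eta_N(\xi)\mid\mathcal A],
\end{equation}
where the second term is zero if $\nu(\mathcal A)=0$. By exchangeability, the vector of coverage errors is
\[
\frac1N\E\Big[\pi\,\E_\nu\Big[\sum_i\eta_i(\xi)\Phi_i\Bigm|\mathcal A\Big]\Big]=\frac1N\E\big[\pi\,\E_\nu[\xi\mid\mathcal A]\big]=0 .
\]

\emph{A good event.} Let $\mathcal E$ be the event that $\sum_{j\le n}|\Phi_j^\top v|\ge n\rho/2$ for all unit vectors $v$. Put $b=\kappa^2/\rho$. Since $(y-b)_+\le y^2/(4b)$, we have $\E\min\{|\Phi_1^\top v|,b\}\ge3\rho/4$. By (T3), the expected uniform deviation of the sample means of these truncated variables is at most $4B/\sqrt n\le\rho/8$. McDiarmid's inequality then gives
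\[
\PP(\mathcal E^c)\le\exp\big(-2n(\rho/8)^2/b^2\big)=e^{-cn}.
\]
On $\mathcal E$, the Cauchy--Schwarz inequality and a comparison of support functions give
\begin{equation}\label{eq:good}
\lambda_{\min}(G_{[n]})\ge\frac{n\rho^2}4\ge\frac{4B^2}\ab,\qquad|\xi|_{[N]}\le|\xi|_{[n]}\le\frac{2|\xi|}{n\rho}.
\end{equation}
A draw $\zeta\sim\nu$ satisfies $|\zeta|\le\sigma(\sqrt d+\tau)$ and $\max_{j\le N}|\Phi_j^\top\zeta|\le\sigma B\tau$, except with probability at most $(2N+1)e^{-\tau^2/2}\le\delta/n$. On $\mathcal E$, such a draw has $|\zeta|_{[n]}\le\ab/4$. In particular $\nu(\mathcal A)\ge1/2$, and so $\pi\ge1-\delta$.

\emph{Part (a).} At calibration, check that $\lambda_{\min}(G_{[n]})\ge4B^2/\ab$ and that every $r$ satisfies
\[
|\zeta_r|_{[n]}\le\ab/4,\qquad\max_{j\le n}|\Phi_j^\top\zeta_r|\le\sigma B\tau .
\]
Since $R\le n$, the check passes with probability at least $1-\delta-e^{-cn}$. When it passes, the weights $\Phi_j^\top G_{[n]}^{-1}\Phi_N$ show that $|\Phi_N|_{[n]}\le\ab/4$ for every possible test point. Thus $|\xi_r|_{[N]}\le\ab/2$ and $\max_{j\le n}|\Phi_j^\top\xi_r|\le L$. The condition $\xi_r\in\mathcal A$ reduces to $|\Phi_N^\top\xi_r|\le L$, so each trial costs $O(d)$.

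\emph{Part (b).} By \eqref{eq:miss} and exchangeability,
\[
T(\hat C)=\frac1N\E\big[\pi\,\E_\nu[V(\xi)\mid\mathcal A]\big],\qquad T(\hat C_{\rm full})=\frac1N\E V(0).
\]
Note that $0\le V(0)\le\sum_i|S_i|$. For $\xi\in\mathcal A$, put $\epsilon=|\xi|_{[N]}/\ab\le1/2$, and let $w$ attain $|\xi|_{[N]}$. The vectors $(1-\epsilon)\eta(0)\pm w$ are feasible for the tilts $\pm\xi$. Together with the concavity of $V$, this gives
\[
(1-\epsilon)V(0)\le\tfrac12\big(V(\xi)+V(-\xi)\big)\le V(0).
\]
On $\mathcal E$, \eqref{eq:good} and $\nu(\mathcal A)\ge1/2$ give $\E_\nu[\epsilon\mid\mathcal A]\le4\sigma\sqrt d/(\ab\rho n)$. Hence
\[
0\le T(\hat C_{\rm full})-T(\hat C)\le\E\Big[\frac{V(0)}N\Big(\delta+\frac{4\sigma\sqrt d}{\ab\rho n}+\one_{\mathcal E^c}\Big)\Big].
\]
The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:comp}}

Only a slot $i\in J$ needs attention. Keep the notation of the proof of Theorem~\ref{thm:main}. Put $\bar W=\E[W(D)\mid\mathcal B]$ and $W_{\max}=72mB\delta^{-3/2}$. Then $W(D)\le W_{\max}$ always, and $\bar W\le\ab$ by \eqref{eq:W}.

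Because $a(\cdot)$ is linear, the following rule also has miss probability $\alpha+h_i(\Phi(x))$. With probability $\bar W$, draw $D$ from its conditional law reweighted by $W(D)$, and use the half-space of Lemma~\ref{lem:half} for $a(D)$. With probabilities $\alpha-\bar W/2$ and $1-\alpha-\bar W/2$, use the constants $-\infty$ and $+\infty$. The proof of Theorem~\ref{thm:main} applies to this rule without change.

One simulation of Steps 1 and 2 on a reshuffled $\mathcal B$ yields a coin with success probability $\bar W/W_{\max}$. We use Theorem 1 of \citet{Huber2016}: if $C>1$ and $Cp\le1-\epsilon$, then a $\mathrm{Bernoulli}(Cp)$ variable can be generated from at most $9.5C/\epsilon$ flips of a $\mathrm{Bernoulli}(p)$ coin on average, without knowing $p$. With $C=W_{\max}/(2\ab)$ and $\epsilon=1/2$, this produces a coin with success probability $\bar W/(2\ab)$.

With probability $2\ab$, flip this coin. On success, draw the reweighted $D$ by rejection sampling and return its half-space rule. On failure, return the constant $+\infty$ or $-\infty$ with equal probability. With the remaining probability $1-2\ab$, return $+\infty$ if $\alpha\le1/2$ and $-\infty$ otherwise. These choices give the three required probabilities.

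The rejection sampler runs with probability $\bar W$, and it then uses $W_{\max}/\bar W$ simulations on average. The expected total number of simulations is therefore $O(W_{\max})$, and each takes polynomial time. \qed

\end{document}
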